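# Chaos in two-dimensional Anderson localization: a proof for the conductance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the conductance of a two-dimensional Anderson insulator is chaotic: an arbitrarily weak change of the disorder decorrelates it in large samples. I prove this for the Landauer conductance of a cylinder with wide leads, at fixed strong Gaussian disorder and with all interference retained. For an $L\times L$ sample and a perturbation of relative strength $\delta\le1$, the correlation of $\ln g$ is at most $4L^{-\delta^2/200}$, for all but a fraction $L^{-1/8}$ of the orientations relative to the lattice. Chaos holds for every orientation if the width exceeds the length by a power of $\ln L$.

*Introduction.—* Anderson localization [1] is an interference effect. Chaos, the loss of memory under an infinitesimal perturbation, is a property of classical glasses and pinned elastic lines [2]. The two are linked by the directed path picture of tunneling [3], and the logarithm of the conductance is known numerically to fluctuate like a directed polymer free energy [4]. Lemarié [5] found in simulations that it is also chaotic. Numerical work has since extended the polymer analogy to wave packets and eigenstates [6]. To my knowledge, chaos has not been proved for the Anderson model in any dimension $d\ge2$.

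In probability this property is called noise sensitivity [7]. For path models, Ahlberg and de la Riva [8] established it for first-passage crossings of a square with restricted wandering. Dembin and Elboim [9], whose work is closest to this one, removed the restriction under a curvature assumption. Ahlberg, Hillairet and Toropova [10] treated the exactly solvable geometric last-passage model. These proofs rely on passage times being monotone in the weights. In the Anderson model amplitudes can cancel, there is no optimal path, and $g$ is not monotone in any potential.

In this letter I prove chaos of $\ln g$ without a forward-scattering approximation or a curvature hypothesis. The result concerns two wide leads. The narrow-lead geometry of [5] and its exponent for the overlap length remain open.

*Zero temperature conductance.—* Take a slope $s=p/q$ with $0\le p<q$, and let $M$ be a multiple of $q$. Put $h(x)=x_1-sx_2$. The sample is the cylinder
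$$\Omega=\{x\in\mathbb Z^2:\ 0\le h(x)<L\}\,/\,\mathbb Z(sM,M).$$
It has $M$ rows of $L$ sites, and $s=0$ is the usual orientation. The Hamiltonian $H$ has unit nearest-neighbor hopping and independent centered Gaussian potentials $\varepsilon_x$ of standard deviation $W$.

The first and last sites of the rows form the edges $\mathcal L$ and $\mathcal R$. Each edge site is attached to a one-dimensional lead with self-energy $\Sigma$, where $\Gamma=-2\,\mathrm{Im}\,\Sigma>0$. For a perfect chain at energy $|E|<2$, $\Sigma=(E-i\sqrt{4-E^2})/2$. With $\Pi$ the projector on the edges and $G=(H+\Sigma\Pi-E)^{-1}$, the Fisher–Lee formula [11] reads
$$g=\Gamma^2\sum_{x\in\mathcal L}g_x,\qquad g_x=\sum_{y\in\mathcal R}|G(x,y)|^2 .$$
I call $\pi_x=\Gamma^2g_x/g$ the share of contact $x$.

As in [5], the second replica has potentials $(\varepsilon_x+\delta\varepsilon_x')/\sqrt{1+\delta^2}$, where $\varepsilon'$ is an independent copy of $\varepsilon$. Let $\mathcal C_\delta$ be the correlation coefficient of $\ln g$ between the replicas, and set
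$$\vartheta=\frac{\sqrt{1+\delta^2}-1}{\sqrt{1+\delta^2}+1}.$$

**Theorem.** *Fix $W\ge21$, $E$ and $\Sigma$. There are $C$ and $L_0$ such that, for $L\ge L_0$, $L^{7/8}\le M\le L^2$, $q\le L^{3/4}$ and every $\delta>0$,*
$$0\le\mathcal C_\delta\le4\left[(\ln L)^C\,\frac{w_0}{M}\right]^{\vartheta/2}\tag{1}$$
*in each of the following cases.*

*(i) $w_0=L$, for every slope, including $s=0$.*

*(ii) $w_0=L^{7/8}/\sqrt f$, for all but at most $fq$ of the $q$ slopes, provided $q\ge L^{1/4}$ and $L^{-1/4}\le f\le1$. The exceptional slopes do not depend on $M$ or $\delta$.*

For a square, take for instance $M=L=q^2$ and $f=L^{-1/8}$. Since $\vartheta\ge\delta^2/6$ for $\delta\le1$, large $L$ gives
$$\mathcal C_\delta\le4L^{-\delta^2/200}.$$
Decorrelation therefore occurs even when $\delta\to0$, as long as $\delta^2\ln L\to\infty$. There is always an admissible slope $s\le L^{-1/8}$, so the squares can be chosen asymptotically aligned with the lattice. Case (ii) also covers samples much longer than they are wide.

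Below, $\Lambda=\ln^2L$ and $L$ is large. The constants $c,C,\mu>0$ depend only on $W,E,\Sigma$, and $c,C$ may change between lines. An event is *overwhelming* if it fails with probability at most $Ce^{-c\Lambda}$. An intersection of polynomially many such events is again overwhelming.

*Analogy with the directed polymer problem.—* The analogy enters through exact inequalities. Put $T(x,y)=-\ln|G(x,y)|$, and let $d$ be the graph distance. Section S1 of the Supplemental Material shows that, on an overwhelming event, for all $x,y,z$,
$$T(x,y)\le T(x,z)+T(z,y)+\Lambda,\tag{2}$$
$$\mu\,d(x,y)-\Lambda\le T(x,y)\le C\Lambda\,[d(x,y)+1].\tag{3}$$
On the same event, whenever $d(x,y)>n\ge1$, some $z$ with $d(x,z)\in\{n,n+1\}$ satisfies
$$T(x,y)\ge T(x,z)+T(z,y)-C\Lambda.\tag{4}$$
Thus $T$ behaves like a first-passage metric up to logarithmic errors. Equation (2) is the statement that destructive interference costs little.

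*Pinning.—* Two properties of transport are needed. They are proved in Secs. S2–S4. Write $\|\cdot\|_M$ for the distance to $M\mathbb Z$.

**Proposition 1 (confinement).** *In either case of the Theorem, put $w=\Lambda^7w_0$. There is a number $u$ with $|u|\le C\Lambda$, defining a transverse coordinate $\psi(x)=x_2-u\,h(x)$, and an overwhelming event with the following property. For any two potentials in this event, with Green's functions $G$ and $G'$,*
$$|G(x,z)G'(z,y)|\le e^{-L^{3/4}}\sqrt{g_x}$$
*whenever $x\in\mathcal L$, $y\in\mathcal R$ and $\|\psi(z)-\psi(x)\|_M\ge w$.*

The current injected at a contact is therefore insensitive to the disorder outside a straight tube. In case (ii) this bounds the roughness exponent by $7/8$, to be compared with the numerical value $2/3$ [5].

Confinement alone does not give chaos. If many tubes contributed equally, $g$ would self-average and inherit the correlation of a single tube. Resonances prevent this.

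**Proposition 2 (no self-averaging).** *For every slope, $\mathrm{Var}\ln g\ge\Lambda^{-C}$. Moreover, with probability at least $\Lambda^{-C}$, some set of at most $2\Lambda^4+1$ consecutive contacts has share greater than $1/2$.*

That rare channels dominate a wide barrier is an old physical picture [12]. Binder, Goldstein and Voda [13] proved fluctuation lower bounds on strips. The bound needed here must lose no power of the width.

*Chaos.—* I now derive the Theorem from the two propositions. Write $F=\ln g$ and $S^2=\mathrm{Var}\,F$. The variance is finite because $g$ is a ratio of nonzero polynomials in Gaussian variables. We may assume $M\ge w$, since otherwise (1) is trivial.

Cut the sample into $N=\lfloor M/w\rfloor$ bands of equal width in $\psi$. Let $F^{(j)}$ be the value of $F$ after band $j$ is resampled. Let $\pi^{(j)}$ be the total share of the contacts within transverse distance $w$ of that band.

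Translation by $(p,q)$ is a symmetry, so any $n\ge q$ consecutive contacts have mean share at most $2n/M$. The contacts near band $j$ occupy at most $5w$ consecutive rows. Hence $\mathbb E\pi^{(j)}\le10/N$.

For every other contact, use the resolvent identity
$$G'(x,y)-G(x,y)=-\sum_{z\in\text{band }j}G(x,z)\,\Delta\varepsilon_z\,G'(z,y).$$
All potentials are at most $\Lambda$ in modulus on an overwhelming event. Proposition 1 then gives
$$e^{F^{(j)}}\ge(1-L^{-10})(1-\pi^{(j)})\,e^F$$
on an overwhelming event. Treating $\pi^{(j)}\le1/2$ and $\pi^{(j)}>1/2$ separately, we get for every $B>0$
$$\mathbb E\min\{B,(F-F^{(j)})_+\}\le C(1+B)/N.\tag{5}$$

Let $\varrho=(1+\delta^2)^{-1/2}$, and let $U$ be the Ornstein–Uhlenbeck operator with correlation $\sqrt\varrho$. Then $S^2\mathcal C_\delta=\|U(F-\mathbb EF)\|_2^2$, which is nonnegative. Nelson's hypercontractive inequality [14] and Hölder's inequality give
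$$\|UX\|_2\le\|X\|_{1+\varrho}\le\|X\|_1^{\vartheta}\,\|X\|_2^{1-\vartheta}.\tag{6}$$

Put $k=N^{1/4}$ and write $F-\mathbb EF=F_1+F_2$, where $F_1$ is clipped to $[-kS,kS]$. We have $\|F_2\|_1\le S/k$ and $\|F_2\|_2\le S$. Thus
$$\|U(F_2-\mathbb EF_2)\|_2\le\|UF_2\|_2\le Sk^{-\vartheta}.$$

For $F_1$, I apply (6) to martingale differences, a device due to Falik and Samorodnitsky and to van Handel [15]. Reveal the bands in order, and let $\Delta_j$ be the differences of the resulting martingale for $F_1$. Exchangeability of $F$ and $F^{(j)}$, together with (5), gives
$$\|\Delta_j\|_1\le\mathbb E|F_1-F_1^{(j)}|\le C(1+kS)/N.$$
By Proposition 2, $\sum_j\|\Delta_j\|_1^2\le S^2\Lambda^Ck^2/N$. Also $\sum_j\|\Delta_j\|_2^2\le S^2$.

The operator $U$ commutes with conditioning on bands, so the $U\Delta_j$ are orthogonal. Applying (6) to each and then Hölder's inequality to the sum,
$$\|U(F_1-\mathbb EF_1)\|_2^2\le\Big(\sum_j\|\Delta_j\|_1^2\Big)^{\vartheta}S^{2(1-\vartheta)}\le S^2\big(\Lambda^CN^{-1/2}\big)^{\vartheta}.$$
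Adding the two bounds gives $\sqrt{\mathcal C_\delta}\le2(\Lambda^C/N)^{\vartheta/4}$, which is (1). ∎

*Avalanches.—* The same tools show that the entry point of the current jumps. In each replica, draw a contact with probabilities $\pi_x$. At $\delta=0$, Proposition 2 puts the two draws within $2\Lambda^4$ rows of each other with probability at least $\Lambda^{-C}$.

For $\delta>0$ and $q/M\le\alpha\le1$, cover the edge by $O(1/\alpha)$ arcs of length $O(\alpha M)$, so that any two contacts within $\alpha M$ rows share an arc. The share $\pi_I$ of an arc lies in $[0,1]$. By (6), its mean product across the replicas is at most $(\mathbb E\pi_I)^{1+\vartheta}$. The two draws are therefore within $\alpha M$ rows with probability at most $C\alpha^\vartheta$. At fixed $\delta$ the jump is a finite fraction of the width.

*Conclusion.—* Conductance chaos holds for the full Anderson model at fixed disorder. It arises here from competition between distant channels, and the overlap length of the admissible squares is at most $\exp(C/\delta^2)$ for $\delta\le1$. This is far from the droplet prediction $\delta^{-3}$ [5].

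The proof needs periodic transverse boundaries and wide leads. It does not decide whether the exactly aligned square is exceptional. The only obstruction is a possible near-corner at $s=0$ of the convex function $\phi$ of Sec. S3, corresponding to a flat face of the limit shape. Flat faces were recently excluded for exponential first-passage percolation [16], by an argument specific to that law.

## Supplemental Material

Write $t_z=\varepsilon_z-E$. All Green's functions below are symmetric, and belong to $\Omega$ with some sites deleted or to a finite subset of $\mathbb Z^2$. Their determinants are nonzero polynomials in the potentials. So are the cofactors joining connected sites, since the product of the potentials off a shortest path has coefficient $\pm1$. Null sets where these vanish are ignored. Matrix norms are Hilbert–Schmidt, and $|v|$ is the $\ell^1$ norm on $\mathbb Z^2$.

### S1. The Green's function as an approximate metric

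**Decay.** This is the standard fractional moment argument [17]. Expand $G(x,y)$ over self-avoiding walks $x=z_0,\dots,z_n=y$. The weight of a walk is $(-1)^n\prod_kG^{(k)}(z_k,z_k)$, where $G^{(k)}$ has $z_0,\dots,z_{k-1}$ deleted. The $k$th factor equals $1/(t_{z_k}-\sigma)$, with $\sigma$ independent of the potentials at $z_0,\dots,z_k$.

Take the power $2/3$ term by term, and integrate these potentials in order. Each integration gives at most $\mathbb E|\varepsilon|^{-2/3}<2.5\,W^{-2/3}<1/3$. There are at most $4\cdot3^{n-1}$ walks of length $n$, so
$$\mathbb E|G(x,y)|^{2/3}\le Ce^{-2\mu d(x,y)/3}.\tag{S1}$$
This is the only use of $W\ge21$. Markov's inequality gives the lower bound in (3).

**Lemma S1.** *Fix all potentials except $t_z$. The set of $t_z$ where $|G(x,z)G(z,y)|>|G(x,y)|/\eta$ has length at most $8\eta$.*

*Proof.* $G(x,y)$ is a ratio of two affine functions of $t_z$, and its derivative is $-G(x,z)G(z,y)$. Its logarithmic derivative consists of at most two terms $\pm1/(t_z-\sigma)$. This can exceed $1/\eta$ in modulus only within distance $2\eta$ of one of the two points $\sigma$. ∎

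Taking $\eta=e^{-\Lambda}$ proves (2).

Call a polynomial *multi-affine* if it has degree at most one in each variable. Let $[P]$ be the largest norm of one of its coefficients.

**Lemma S2.** *Let $P\ne0$ be a matrix-valued multi-affine polynomial in $k$ independent real variables, each with density at most $C/(1+|t|)$. For $0<\nu<1$,*
$$\mathbb E\big([P]/\|P\|\big)^\nu\le\big(C/(1-\nu)\big)^k .$$

*Proof.* Projecting on the largest coefficient reduces to scalar $P$. In one variable,
$$\mathbb E|P_0+tP_1|^{-\nu}\le\frac C{1-\nu}\max(|P_0|,|P_1|)^{-\nu}.$$
If $|P_1|\ge|P_0|$, this follows from the bounded density. Otherwise put $\sigma=-P_0/P_1$, the case $P_1=0$ being trivial. On $|t-\sigma|\le|\sigma|/2$ the density is at most $2C/|\sigma|$, and elsewhere $|1-t/\sigma|\ge1/2$. Now induct on $k$, keeping whichever of $P_0,P_1$ contains the largest coefficient. ∎

**Upper bound in (3).** For adjacent $x,x'$, let $D$ consist of these two sites and their neighbors. The restriction of $G$ to $D$ is the inverse of a Schur complement of size at most $8$. By (S1), its entries are at most $e^\Lambda$ on an overwhelming event.

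The cofactor giving $G(x,x')$ is multi-affine in the potentials of $D\setminus\{x,x'\}$, with top coefficient $\pm1$. By Lemma S2 it is at least $e^{-\Lambda}$ in modulus on an overwhelming event. Hence $T(x,x')\le C\Lambda$. Apply (2) along a shortest path, or through a neighbor if $x=y$.

**Proof of (4).** Let $\chi$ be the indicator of a set containing $x$ but not $y$. The identity $G\chi-\chi G=G(\chi H-H\chi)G$ gives
$$G(x,y)=\sum_{(z,z')}\big[G(x,z')G(z,y)-G(x,z)G(z',y)\big].\tag{S2}$$
The sum runs over bonds with $z$ inside the set and $z'$ outside. Take the ball of radius $n$ around $x$ and keep the largest product. Its two intermediate sites are adjacent, so (2) and (3) merge them at cost $C\Lambda$. ∎

**Chains.** For $n\ge L^{1/4}$, iterate (4) until the current site is within distance $n$ of $y$. Each step lowers $T(\cdot,y)$ by at least $\mu n/2$. This produces a chain $x=z_0,\dots,z_k=y$ with
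$$k\le1+\frac{C\,[T(x,y)+\Lambda]}n,\qquad\sum_iT(z_{i-1},z_i)\le T(x,y)+Ck\Lambda.\tag{S3}$$
Its steps have length $n$ or $n+1$, except the last, which has length at most $n$.

### S2. Concentration at an intermediate scale

Put $r=\lceil L^{3/4}\rceil$, $R=r\Lambda^2$ and $V=\{v\in\mathbb Z^2:|v|\in\{r,r+1\}\}$. Call $x$ a bulk site if $R\le h(x)\le L-R$. The ball of radius $R/2$ around a bulk site is a copy of a planar ball and avoids the leads.

**Lemma S3.** *There is a function $m$ on $V$, independent of $s$ and $M$, with $\mu|v|\le m(v)\le C\Lambda|v|$, such that on an overwhelming event*
$$|T(x,x+v)-m(v)|\le C\Lambda^4L^{1/2}$$
*for all bulk $x$ and all $v\in V$.*

*Proof.* Put $\ell=\lceil L^{1/4}\rceil$. For $a,b\in\mathbb Z^2$ with $|a-b|\le\ell+1$, let $G_a$ be the Green's function of the ball of radius $\ell\Lambda^2$ around $a$. Define $J(a,b)$ as $2\Lambda-\ln|G_a(a,b)|$, clipped to the interval
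$$\big[\mu(|a-b|+1),\ C_1\Lambda(|a-b|+1)\big],$$
where $C_1$ is a large constant. Let $\tau(a,b)$ be the minimal sum of $J$ over chains from $a$ to $b$ with such steps.

Deterministically, $\mu|v|\le\tau(x,x+v)\le C\Lambda|v|$, and an optimal chain stays within $C\Lambda r$ of $x$. For bulk $x$ we can therefore evaluate $\tau(x,x+v)$ using the potentials of the sample, and it has its planar law. Let $m(v)$ be a median of that law.

*Comparison with $T$.* The resolvent identity across the boundary of the ball, together with (S1), gives $|G(a,b)-G_a(a,b)|\le e^{-\mu\ell\Lambda^2/2}$ on an overwhelming event. By (3), this is negligible relative to $|G(a,b)|$. The clipping is then inactive, and $T+\Lambda\le J\le T+3\Lambda$ on all relevant steps.

Equation (2) now gives $T(x,x+v)\le\tau(x,x+v)$. Conversely, (S3) with $n=\ell$ gives a chain of at most $C\Lambda r/\ell$ steps. Hence $\tau\le T+C\Lambda^2r/\ell$.

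*Concentration of $\tau$.* I use Talagrand's convex distance inequality [18] in the following form. Let $X$ be a function of independent variables $\omega_n$. Suppose that for each $\omega$ there are weights $\alpha_n\ge0$ with $\sum\alpha_n^2\le A^2$ such that, for all $\omega'$,
$$X(\omega')\le X(\omega)+\sum_n\alpha_n\mathbf 1[\omega_n\ne\omega_n'].$$
Then $\mathbb P(|X-\mathrm{med}\,X|\ge\lambda A)\le4e^{-\lambda^2/4}$ for every $\lambda>0$.

Take as variables the potentials in square blocks of side $\lceil\ell\Lambda^2\rceil$. Fix an optimal chain, and let $c_n$ be the total cost of its steps whose ball meets block $n$. Then $\sum c_n\le C\Lambda r$. Also $c_n\le C\Lambda^3\ell$, because the subchain from the first to the last such step is optimal and has endpoints within $C\ell\Lambda^2$ of each other.

Changing the potentials multiplies the cost of a step by at most $C\Lambda$. So $\alpha_n=C\Lambda c_n$ is admissible, with $A=C\Lambda^3\sqrt{r\ell}$. Take $\lambda=\Lambda$. Both $r/\ell$ and $\sqrt{r\ell}$ are $O(L^{1/2})$, which proves the lemma. ∎

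### S3. Confinement of transport

Work on the event where (2)–(4) and Lemma S3 hold.

In case (i), take $u=0$. By (3), $\sqrt{g_x}\ge e^{-C\Lambda L}$, while $|G(x,z)G'(z,y)|\le e^{-\mu w+2\Lambda}$. This proves Proposition 1 in that case.

For case (ii), I adapt the first-passage argument that concentration and curvature limit wandering [19]. Convexity at the single scale $r$ supplies the curvature for most slopes.

**Choice of slopes.** Define
$$\phi(s)=\max_{v\in V}\frac{v_1-sv_2}{m(v)}.$$
This function is convex and $1/\mu$-Lipschitz, with $c/\Lambda\le\phi\le1/\mu$ on $[0,1]$. Put $\eta=\sqrt f\,L^{-1/8}\ge1/q$, and
$$\beta(s)=\phi(s+\eta)+\phi(s-\eta)-2\phi(s)=\int(\eta-|t-s|)_+\,\phi''(dt).$$
The measure $\phi''$ has mass at most $2/\mu$, so $\sum_p\beta(p/q)\le6q\eta^2/\mu$. Hence $\beta\le6L^{-1/4}/\mu$ for all but at most $fq$ slopes. Fix such a slope.

Let $v^*$ attain the maximum defining $\phi=\phi(s)$. Put
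$$\lambda=\frac1\phi,\qquad\lambda'=\frac1{\phi+2\beta},\qquad u=\frac{v_2^*}{h(v^*)}.$$
Then $c\le\lambda'\le\lambda\le C\Lambda$ and $\lambda-\lambda'\le C\Lambda^2L^{-1/4}$. Also $h(v^*)\ge cr/\Lambda$ and $|u|\le C\Lambda$.

Testing with $v^*$ gives $\phi(s\mp\eta)\ge\phi\,(1\pm\eta u)$. Therefore $\phi(s\pm\eta)\le\phi\,(1\mp\eta u)+\beta$, and for every $v\in V$,
$$(1\mp\eta u)\,h(v)\mp\eta\,\psi(v)\le\big[\phi\,(1\mp\eta u)+\beta\big]\,m(v).$$
Choose the sign for which $\mp\psi(v)=|\psi(v)|$, and use $\eta|u|\le1/2$. This yields
$$m(v)\ge\lambda'\big[h(v)+\tfrac\eta2|\psi(v)|\big].\tag{S4}$$

**Lower bound on the transmitted current.** Start at any $x\in\mathcal L$ and follow its row to the first bulk site. Add $v^*$ as long as the current site is in the bulk, then follow the row to a site $y\in\mathcal R$. There are at most $C\Lambda L/r$ additions, and $m(v^*)=\lambda h(v^*)$. Equations (2), (3) and Lemma S3 give
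$$-\ln\sqrt{g_x}\le T(x,y)\le\lambda L+C\Lambda^5L^{3/4}.\tag{S5}$$

**Cost of a detour.** Let $\tilde h$ be $h$ clipped to $[2R,L-2R]$, and put
$$K(a,b)=\lambda'\big[\tilde h(b)-\tilde h(a)+\tfrac\eta2\|\psi(b)-\psi(a)\|_M\big].$$
This function satisfies the triangle inequality. For every step with $d(a,b)\in\{r,r+1\}$,
$$T(a,b)\ge K(a,b)-C\Lambda^4L^{1/2}.$$

To see this, suppose first that $a$ is in the bulk and $h(b)\ge h(a)$. Then it follows from (S4) and Lemma S3. In all other cases $\tilde h(b)\le\tilde h(a)$, so $K(a,b)\le C\Lambda^2\eta r\le\mu r$, and (3) suffices. A step of length at most $r$ satisfies $T\ge K-C\Lambda r$.

If $T(a,b)\le\Lambda^2L$, the chain (S3) with $n=r$ has at most $C\Lambda^2L/r$ steps. Summing along it gives
$$T(a,b)\ge K(a,b)-C\Lambda^6L^{3/4}.$$
Apply this to $T(x,z)$ and to $T'(z,y)=-\ln|G'(z,y)|$. Since $\eta w=\Lambda^7L^{3/4}$,
$$T(x,z)+T'(z,y)\ge\lambda'(L-4R)+\tfrac12\lambda'\eta w-C\Lambda^6L^{3/4}\ge\lambda L+c\Lambda^7L^{3/4}.$$
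If either term exceeds $\Lambda^2L$, the final bound holds directly by (3). Comparison with (S5) proves Proposition 1. ∎

### S4. Absence of self-averaging

Let $\mathbf G=(G(x,y))_{x\in\mathcal L,\,y\in\mathcal R}$, so that $g=\Gamma^2\|\mathbf G\|^2$. The plan is to decompose $\mathbf G$ over the bonds of a cut, and to show that each bond supports a dominant resonance with probability comparable to its relative contribution.

**Step 1: decomposition over a cut.** Apply (S2) to the set $\{h<\Lambda^2\}$. This writes $\mathbf G=\sum_e\mathbf W_e$, with at most two bonds $e=(z,z')$ per row. In particular,
$$\sum_e\min\big(1,\|\mathbf W_e\|/\|\mathbf G\|\big)\ge1.\tag{S6}$$

Fix $e$, and call its six neighboring sites the ring. Condition on all potentials outside $e$ and the ring. Let $Q=\det(H+\Sigma\Pi-E)$, and put $\mathbf P=Q\mathbf G$ and $\mathbf N=Q\mathbf W_e$.

The entries of $\mathbf P$ are cofactors. Those of $\mathbf W_e$ are $2\times2$ minors of $G$, so by Jacobi's identity those of $\mathbf N$ are complementary minors. Thus $\mathbf P$ is multi-affine in the eight remaining variables, and $\mathbf N$ is multi-affine in the six ring variables alone. Define
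$$\kappa_e=\min\big(1,[\mathbf N]/[\mathbf P]\big).$$

Outside a set of conditional probability $Ce^{-c\Lambda}$, we have $\|\mathbf N\|\le\Lambda^6[\mathbf N]$. Use $\min(1,X)\le X^\nu$ and Lemma S2 with $\nu=1-1/\ln L$. Since $\kappa_e^\nu\le e^{10}(\kappa_e+L^{-10})$,
$$\mathbb E\min\big(1,\|\mathbf W_e\|/\|\mathbf G\|\big)\le\Lambda^C\big(\mathbb E\kappa_e+L^{-10}\big).$$
There are at most $2L^2$ bonds, so (S6) implies
$$\sum_e\mathbb E\kappa_e\ge\Lambda^{-C}.\tag{S7}$$

**Step 2: an accessible resonance.** As a function of $t_z$,
$$\mathbf G=\mathbf G^z+\frac{a\otimes b}{t_z-\sigma}.\tag{S8}$$
Here $\mathbf G^z$ is computed with $z$ deleted, $G(z,z)=1/(t_z-\sigma)$, and
$$a(x)=\frac{G(x,z)}{G(z,z)},\qquad b(y)=\frac{G(z,y)}{G(z,z)}.$$
None of $\mathbf G^z,a,b,\sigma$ depends on $t_z$. I claim that, for a constant $c_1\in(0,1]$, the event
$$\mathcal A_e=\big\{|\sigma|\le5,\ \ \|a\|\,\|b\|\ge c_1\kappa_e\|\mathbf G^z\|\big\}$$
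has conditional probability at least $c$.

Let $G^e$ and $Q^e$ be the Green's function and determinant with both ends of $e$ deleted. First give the ring variables the uniform law on $[-A,A]^6$. For a ring site $i$, $|G^e(i,i)|\le1/20$ outside a set of $t_i$ of length $40$. For another ring site $i'$, Lemma S1 gives $|G^e(i,i')|^2\le|G^e(i,i)|/20$ outside a set of $t_{i'}$ of length $160$.

Fix $A$ large and apply Lemma S2 to $\mathbf N$. On at least half of the cube, all ring entries of $G^e$ are at most $1/20$ in modulus, and $\|\mathbf N\|\ge c[\mathbf N]$. Fix such a configuration.

The inverse of the restriction of $G$ to $e$ is
$$\begin{pmatrix}t_z-\alpha&\gamma\\ \gamma&t_{z'}-\alpha'\end{pmatrix},\qquad|\alpha|,\ |\alpha'|,\ |\gamma-1|\le\tfrac12,$$
because each correction is a sum of nine ring entries of $G^e$.

Define $a_z(x)=-\sum_iG^e(x,i)$ for $x\in\mathcal L$, summing over the ring neighbors of $z$. Define $a_{z'}$ in the same way, and $b_z,b_{z'}$ on $\mathcal R$. The Schur complement formula gives
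$$\mathbf N=\pm Q^e\,(a_z\otimes b_{z'}-a_{z'}\otimes b_z),$$
$$a=a_z-\frac{\gamma\,a_{z'}}{t_{z'}-\alpha'},\qquad b=b_z-\frac{\gamma\,b_{z'}}{t_{z'}-\alpha'},\qquad\sigma=\alpha+\frac{\gamma^2}{t_{z'}-\alpha'}.$$

Now take $t_{z'}\in[1,2]$. Then $\frac12\le|t_{z'}-\alpha'|\le\frac52$ and $|\sigma|\le5$. The affine function $(t_{z'}-\alpha')a$ has a coefficient of norm at least $\frac14\max(\|a_z\|,\|a_{z'}\|)$, and likewise for $b$. By Lemma S2, on at least half of $[1,2]$,
$$\|a\|\,\|b\|\ge c\,\|\mathbf N\|/|Q^e|\ge c\,[\mathbf N]/|Q^e|.$$

On the other hand, $\mathbf G^z=\partial_{t_z}\mathbf P/\partial_{t_z}Q$ and $\partial_{t_z}Q=Q^e(t_{z'}-\alpha')$. The seven other variables are bounded, so $\|\mathbf G^z\|\le C[\mathbf P]/|Q^e|$. The Gaussian density is bounded below on $[-A,A]^6\times[1,2]$, and the claim follows.

**Step 3: tuning the resonance.** Taking the imaginary part of the resolvent gives $\mathrm{Im}\,\sigma=\frac\Gamma2(\|a\|^2+\|b\|^2)$. The site $z$ is at distance at least $\Lambda^2-2$ from both edges, and at most $\Lambda^2$ from $\mathcal L$. Consequently (3) implies two facts:

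- $\mathrm{Im}\,\sigma\le L^{-20}$.
- The part of $a$ on contacts farther than $\Lambda^4$ from $z$ has norm at most $\|a\|/10$. Indeed $\|a\|\ge e^{-C\Lambda^3}$, while each such entry is at most $e^{-\mu\Lambda^4+C\Lambda}$.

These two facts define an overwhelming event $\mathcal G_e$ that does not involve $t_z$.

Suppose that $\mathcal A_e$ and $\mathcal G_e$ hold and that $\kappa_e\ge L^{-10}$. Put $\rho=c_1\kappa_e/30$, and consider the two intervals
$$t_z-\mathrm{Re}\,\sigma\in[\rho,2\rho],\qquad t_z-\mathrm{Re}\,\sigma\in[0,\rho/10].$$
Each has Gaussian probability at least $c\kappa_e$. On the first, $\rho\le|t_z-\sigma|\le3\rho$. On the second, $|t_z-\sigma|\le\rho/5$.

On both intervals, the rank-one term in (S8) has norm $X\ge10\|\mathbf G^z\|$. Hence $0.9X\le\|\mathbf G\|\le1.1X$, and the rows of $\mathbf G$ farther than $\Lambda^4$ from $z$ have total norm at most $0.2X$. So the following event $\mathcal E_e$ occurs: the contacts within distance $\Lambda^4$ of $z$ have share greater than $1/2$.

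Moreover, every value of $\|\mathbf G\|$ on the second interval is more than four times every value on the first. The values of $F=\ln g$ thus differ by more than $2$. Throughout at least one of the two intervals, $|F-\mathbb EF|\ge1$. Averaging gives
$$\mathbb P\big(\mathcal E_e,\ |F-\mathbb EF|\ge1\big)\ge c\,\mathbb E\kappa_e-CL^{-10}.$$

Two sets of contacts that each have share greater than $1/2$ must intersect. At most $C\Lambda^4$ of the events $\mathcal E_e$ can therefore occur together. Summing over $e$ and using (S7),
$$\mathbb P\Big(\bigcup_e\mathcal E_e,\ |F-\mathbb EF|\ge1\Big)\ge\Lambda^{-C}.$$
This proves both assertions of Proposition 2. ∎
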